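# Noether–Lefschetz loci and the unipotent part of the Tate–Shafarevich group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in characteristic $p>0$ the number of conditions needed for a divisor class on a surface to remain algebraic, up to a power of $p$, is bounded by the Newton slopes of the generic fibre. This improves the classical bound by the geometric genus. We deduce that the unipotent part of the formal Tate–Shafarevich group of an abelian fibration with ample Hodge bundle forces separable multisections of degree divisible by $p$ to move, after multiplication by a power of $p$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $R$ be a complete noetherian local $k$-algebra which is a domain, with maximal ideal $\mathfrak m$, residue field $k$ and fraction field $K$. Let $Z\to\operatorname{Spec}R$ be smooth and projective with geometrically connected fibres, and let $Z_0$ be its closed fibre. We fix a smooth commutative group scheme $\mathcal G$ over $Z$ and an integer $i$, subject to one of the following hypotheses.

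- **(A)** $\mathcal G=\mathbb G_m$ and $i=2$, the Picard scheme of $Z_0$ is smooth, and $H^3(Z_0,\mathcal O)=0$. The last condition is automatic for surfaces.
- **(B)** $Z_0$ is a curve, $\mathcal G$ is separated of finite type, $H^0(Z_0,\operatorname{Lie}\mathcal G)=0$, and $i=1$.

An element of $H^{i-1}(Z_0,\mathcal G)$ is thus a line bundle in case (A) and a section in case (B). Cohomology is taken in the Zariski topology.

If $N$ is a nilpotent commutative $R$-algebra without unit, we set
$$\widehat{\mathcal G}_N:=\ker\big(\mathcal G(\mathcal O_Z\oplus\mathcal O_Z\otimes_RN)\to\mathcal G(\mathcal O_Z)\big),\qquad \Phi^j(N):=H^j(Z,\widehat{\mathcal G}_N),$$
and we write $\Phi:=\Phi^i$. A *formal group of dimension $h$* is a functor from such algebras to abelian groups whose underlying functor of sets is isomorphic to $N\mapsto N^h$. For a formal group $G$ we put $G(\mathfrak m):=\varprojlim G(\mathfrak m/\mathfrak m^n)$.

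Our statements rest on the following construction, which goes back to [AM]. A proof is included in subsection 2.1.

**Proposition 1.1 (Artin–Mazur).** *The functor $\Phi$ is a formal group over $R$ with Lie algebra $H^i(Z,\operatorname{Lie}\mathcal G)$, and its formation commutes with passage to the fibres. There is a homomorphism*
$$o:H^{i-1}(Z_0,\mathcal G)\to\Phi(\mathfrak m)$$
*such that, for any ideal $J\subseteq\mathfrak m$, a class $x$ extends to $Z_{R/J}$ whenever $o(x)$ vanishes modulo $J$.*

The map $o$ is described as follows. If $R'$ is an artinian quotient of $R$ with maximal ideal $N$, there is an exact sequence of sheaves
$$0\to\widehat{\mathcal G}_N\to\mathcal G(\mathcal O_{Z_{R'}})\to\mathcal G(\mathcal O_{Z_0})\to0.\tag{1}$$
Then $o$ is the limit of the boundary maps of these sequences.

**Definition 1.2.** Let $G$ be a formal group over a field of characteristic $p$. Let $u_d(G)$ be the Krull dimension of the kernel $G[d]$ of multiplication by $d$. We set
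$$u(G):=\max_{d\ge1}u_d(G),\qquad m(G):=\dim G-u(G).$$

The maximum is attained at a power of $p$. Over an algebraically closed field, $u(G)$ and $m(G)$ are the dimensions of the unipotent and $p$-divisible parts of $G$. If $u(G)>0$ and $p\mid d$, then $u_d(G)>0$.

In case (A), $\Phi$ is the formal Brauer group. For a geometric fibre $X$, its Cartier module is $H^2(X,W\mathcal O)$ [AM, II.4]. After tensoring with $\mathbb Q$, this is the part of $H^2_{\rm cris}(X)$ of slopes in $[0,1)$ [Il, II.3]. Hence
$$m(\Phi_X)=\sum_{\lambda<1}(1-\lambda),\tag{2}$$
where $\lambda$ runs through the slopes of $H^2_{\rm cris}(X)$, with multiplicity. We denote this number by $m(X)$. It is at most $h^2(X,\mathcal O)$.

We can now state the first main result.

**Theorem 1.3.** *Let $H\subseteq\Phi$ be a formal subgroup over $R$, for instance $H=\Phi$. There is an integer $n\geq0$, depending only on $H_K$, with the following property. If $x_1,\dots,x_r\in H^{i-1}(Z_0,\mathcal G)$ satisfy $o(x_j)\in H(\mathfrak m)$, then there is a prime $\mathfrak p\subset R$ with*
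$$\dim R/\mathfrak p\ \ge\ \dim R-r\cdot m(H_K)$$
*such that $p^nx_1,\dots,p^nx_r$ extend to $Z_{R/\mathfrak p}$.*

Only the generic fibre of $H$ enters the bound. The Newton polygon is allowed to jump at the closed point.

**Corollary 1.4.** *Let $X\to S$ be a smooth projective morphism with geometrically connected fibres, where $S$ is an irreducible variety over $k$ with geometric generic point $\bar\eta$. Let $s\in S(k)$ be such that $X_s$ has a smooth Picard scheme and $H^3(X_s,\mathcal O)=0$. Suppose that $\rho(X_s)\ge\rho(X_{\bar\eta})+r$, where $\rho$ is the Picard number.*

*Then $s$ lies on an irreducible closed subvariety of codimension at most $r\cdot m(X_{\bar\eta})$, all of whose geometric fibres have Picard number at least $\rho(X_{\bar\eta})+r$.*

The classical bound for this codimension is $r\cdot h^2(\mathcal O)$. The second main result shows that an improvement on the classical count is forced in a natural class of families.

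Let $C$ be a smooth connected projective curve over $k$, of genus $g_C$. Let $\mathcal A\to C$ be a smooth quasi-projective commutative group scheme of relative dimension $g$, for example the Néron model of an abelian variety. We assume that the Hodge bundle $\omega:=(\operatorname{Lie}\mathcal A)^\vee$ is ample. For the Néron model of an elliptic curve this just means that $\deg\omega>0$.

Let $\varphi:D\to C$ be a separable cover of degree $d$, with $D$ smooth, connected and of genus $g_D$. Write $\Phi_C$ and $\Phi_D$ for the formal groups attached to $\mathcal A$ and $\varphi^*\mathcal A$ in case (B) with $R=k$. These are the *formal Tate–Shafarevich groups*. The universal deformation of $\varphi$, with $C$ held fixed, has a smooth base of dimension
$$b:=2g_D-2-d(2g_C-2).$$

**Theorem 1.5.**

(i) *We have $u(\Phi_D)\ \ge\ u(\Phi_C)+u_d(\Phi_C)$.*

(ii) *There is an $n\ge0$ with the following property. For every $P\in\mathcal A(D)$, the point $p^nP$ extends over an integral closed subscheme of the universal deformation space of $\varphi$ of dimension at least*
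$$b-(d-1)\deg\omega-g(g_D-g_C)+u_d(\Phi_C).\tag{3}$$

Without its last term, (3) is the usual expected dimension. The cover need not be Galois or tame.

**Corollary 1.6.** *Let $E$ be a non-isotrivial semistable elliptic curve over a global function field $F$ of characteristic $p$. Let $\mu(E/F)$ be the dimension of its Tate–Shafarevich group, that is, its Iwasawa $\mu$-invariant in the normalisation of [LLSTT]. Let $L/F$ be a separable extension with the same field of constants and of degree divisible by $p$. If $\mu(E/F)>0$, then $\mu(E/L)>\mu(E/F)$.*

**Corollary 1.7.** *Let $Y\to\mathbb P^1$ be a supersingular elliptic K3 surface with a section, whose $j$-invariant is not a $p$-th power in $k(t)$. Let $M\subset Y$ be an integral curve of geometric genus $\gamma$ in the smooth locus of the fibration. Suppose that $M\to\mathbb P^1$ is separable of degree divisible by $p$.*

*Then, for some $n$, the curve $[p^n]M$ lies in an irreducible family of dimension at least $\gamma+1$ whose general member is an integral curve of geometric genus $\gamma$.*

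We now indicate the relation with earlier work. Rössler [Rö] embeds the Selmer group of a height one isogeny in a space of homomorphisms of vector bundles. The Selmer group of multiplication by $p$ can have a continuous part, studied by Artin [Ar], Ulmer [Ul] and Lai, Longhi, Suzuki, Tan and Trihan [LLSTT]. That part is the subject of this note, and Rössler's theorem is not used in the proofs.

The case $m=0$ of Corollary 1.4 is the constancy of the Picard number in supersingular families, which goes back to [Ar]. The idea of killing the obstruction by a power of $p$ is taken from there. The change of $\mu$ under Galois extensions is studied in [LLSTT, §2.1] and [TTT].

Zou [Zou] proves that supersingular K3 surfaces of Artin invariant at most nine are unirational. He multiplies by $p$ certain rational multisections of degree $p$ of the twists of Bragg and Lieblich [BL]. Theorem 1.5(ii) extends the deformation phenomenon behind his proof to arbitrary multisections and fibrations. For $\gamma=0$, Corollary 1.7 gives only uniruledness, which is weaker than his conclusion.

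**Remark 1.8.** This note settles neither of the two central problems of the subject. It says nothing about the finiteness of Tate–Shafarevich groups over finite fields. Nor does it prove Artin's unirationality conjecture in Artin invariant ten: such a surface has no elliptic fibration with a section, and multiplication by $p$ sends its multisections to the Jacobian fibration.

The proof has two steps. In subsection 2.2 we bound the dimension of the locus where a section of a formal group becomes torsion, by intersecting it with one component of the kernel of $p^n$. In subsection 2.3 we show that the obstruction attached to a multisection lies in the kernel of a trace map, and that this kernel contains a copy of $\Phi_C[d]$. The latter is an infinitesimal form of the visibility construction of Cremona and Mazur [CM].

## 2. Proof of Theorems 1.3 and 1.5

### 2.1. Proof of Proposition 1.1

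Since $Z$ is flat over $R$ and $\mathcal G$ is smooth, the functor $N\mapsto\widehat{\mathcal G}_N$ is exact. If $N^2=0$, then $\widehat{\mathcal G}_N=\operatorname{Lie}\mathcal G\otimes_RN$.

We first establish three facts.

- (a) The module $V:=H^i(Z,\operatorname{Lie}\mathcal G)$ is finite and free, and $H^i(Z,\operatorname{Lie}\mathcal G\otimes_RM)=V\otimes_RM$ for every $R$-module $M$.
- (b) $\Phi^{i+1}=0$.
- (c) $\Phi^{i-1}$ sends surjections to surjections.

Let $L^\bullet$ be a minimal complex of finite free $R$-modules which computes the cohomology of $\operatorname{Lie}\mathcal G$ universally. The rank of $L^j$ is $h^j(Z_0,\operatorname{Lie}\mathcal G)$.

In case (B), $L^\bullet$ is concentrated in degree one. This gives (a). Filtering $N$ by its powers gives $\Phi^0=\Phi^2=0$, hence (b) and (c).

In case (A), $L^3=0$, which gives (b) in the same way. All geometric fibres $X$ of $Z$ have the same first Betti number $b_1$, and
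$$b_1/2=\dim\operatorname{Pic}^0_X\le h^1(X,\mathcal O)\le h^1(Z_0,\mathcal O)=b_1/2.$$
Thus $h^1(\mathcal O)$ is constant. The differential $L^1\to L^2$ therefore vanishes over $K$, hence over $R$, and (a) follows.

The same equalities show that the Picard schemes of the fibres are smooth and of constant dimension. As $R$ is reduced, $\operatorname{Pic}^0_{Z/R}$ is smooth over $R$ [Kl, Prop. 5.20]. Since $\Phi^1$ is its formal completion along the identity, (c) holds.

By (b) and (c), $\Phi$ is an exact functor. In particular it commutes with finite products. Choose a basis of $V$, of cardinality $h$, and let $I:=(T_1,\dots,T_h)\subset R[[T_1,\dots,T_h]]$. By (a), the basis defines an element of $\Phi(I/I^2)$. By exactness, this element lifts to a compatible system in the groups $\Phi(I/I^n)$. We obtain a natural map
$$\theta_N:N^h\to\Phi(N),$$
which is bijective when $N^2=0$.

Suppose that $N^{e+1}=0$ with $e\ge2$, and put $N':=N^e$. Addition $N\times N'\to N$ is a homomorphism of algebras. So $\theta_N$ is equivariant for the translation actions of $(N')^h\simeq\Phi(N')$. These actions are simply transitive on the fibres of the surjections
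$$N^h\to(N/N')^h\qquad\text{and}\qquad\Phi(N)\to\Phi(N/N').$$
By induction on $e$, the map $\theta_N$ is bijective. Hence $\Phi$ is a formal group with Lie algebra $V$. Compatibility with passage to a fibre follows by filtering $N$ by its powers, because the map from a fibre to $Z$ is affine.

Finally, suppose that $o(x)$ vanishes modulo $J$. Put $R_n:=R/(J+\mathfrak m^n)$ and let $N_n$ be its maximal ideal. By (1), the class $x$ lifts to each $Z_{R_n}$, and $\Phi^{i-1}(N_n)$ acts transitively on the set of lifts. By (c), the lifts can be chosen compatibly.

This compatible system is algebraisable. In case (A) we use Grothendieck's existence theorem. In case (B) we use the algebraisation of morphisms from a proper scheme to a separated scheme of finite type [EGA III, 5.4.1]. ∎

### 2.2. The torsion locus of a section of a formal group

**Lemma 2.1.** *Let $G$ be a formal group over $R$, and let $n$ be such that $u_{p^n}(G_K)=u(G_K)$. For $y\in G(\mathfrak m)$, let $J_y\subseteq\mathfrak m$ be the ideal generated by the coordinates of $p^ny$. Then*
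$$\dim R/J_y\ \ge\ \dim R-m(G_K).$$

*Proof.* Let $h:=\dim G$, and write $G=\operatorname{Spf}B$ with $B:=R[[T_1,\dots,T_h]]$. Let $I:=(T_1,\dots,T_h)$ be the ideal of the identity section. Let $J\subseteq I$ be the ideal generated by the $h$ power series that express multiplication by $p^n$.

The ideal $I$ is prime, and $B_I$ is a regular local ring of dimension $h$ with completion $K[[T_1,\dots,T_h]]$. The completion of $B_I/JB_I$ is the coordinate ring of $G_K[p^n]$, which has dimension $u(G_K)$. Hence there is a prime $\mathfrak q$ of $B$ with
$$J\subseteq\mathfrak q\subseteq I,\qquad\operatorname{ht}\mathfrak q=h-u(G_K)=m(G_K).$$
The ring $B$ is a complete local domain, so it is catenary. Therefore
$$\dim B/\mathfrak q=\dim R+h-m(G_K).$$

Let $y_1,\dots,y_h\in\mathfrak m$ be the coordinates of $y$. The $h$ elements $T_j-y_j$ lie in the maximal ideal of $B$. By Krull's principal ideal theorem,
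$$\dim B/(\mathfrak q,T_1-y_1,\dots,T_h-y_h)\ \ge\ \dim R-m(G_K).$$
The ring on the left is a quotient of $B/(J,T_1-y_1,\dots,T_h-y_h)=R/J_y$. ∎

*Proof of Theorem 1.3.* Choose $n$ with $u_{p^n}(H_K)=u(H_K)$. We apply Lemma 2.1 to $G:=H^r$ and $y:=(o(x_1),\dots,o(x_r))$. Here $m(G_K)=r\cdot m(H_K)$.

Let $\mathfrak p\supseteq J_y$ be a prime with $\dim R/\mathfrak p=\dim R/J_y$. Each element $o(p^nx_j)=p^no(x_j)$ vanishes modulo $\mathfrak p$. By Proposition 1.1, each class $p^nx_j$ extends to $Z_{R/\mathfrak p}$. ∎

*Proof of Corollary 1.4.* Let $R$ be the quotient of $\widehat{\mathcal O}_{S,s}$ by a minimal prime. Then $\dim R=\dim S$, and $\operatorname{Spec}R\to S$ is dominant.

Fix a prime $\ell\ne p$. Since $R$ is strictly henselian, the groups $H^2(-,\mathbb Q_\ell(1))$ of the geometric fibres of $X_R$ are canonically identified. Under this identification, the rational Néron–Severi group of a fibre is contained in that of each of its specialisations.

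Choose line bundles $x_1,\dots,x_r$ on $X_s$ whose classes are independent modulo $\operatorname{NS}(X_{\bar\eta})_{\mathbb Q}$. Theorem 1.3 and (2) provide a prime $\mathfrak p$ with
$$\dim R/\mathfrak p\ge\dim S-r\cdot m(X_{\bar\eta})$$
over which the $p^nx_j$ extend. The geometric fibre at $\mathfrak p$ thus has Picard number at least $\rho(X_{\bar\eta})+r$.

Let $T\subseteq S$ be the closure of the image of $\mathfrak p$. It contains $s$, and $R/\mathfrak p$ is a quotient of $\widehat{\mathcal O}_{T,s}$. Hence $\dim T\ge\dim R/\mathfrak p$. The Picard number does not decrease under specialisation, so $T$ has the required properties. ∎

### 2.3. The kernel of the trace

We now use the notation of Theorem 1.5 and put $\mathfrak a:=\operatorname{Lie}\mathcal A$. Since $\omega$ is ample, the pull-back of $\mathfrak a$ to any finite cover of $C$ has no nonzero section.

The normal sheaf $\varphi^*T_C/T_D$ is a torsion sheaf of length $b$, because $\varphi$ is separable. So $\varphi$ has no infinitesimal automorphisms, its deformations are unobstructed, and its universal deformation ring is $R:=k[[t_1,\dots,t_b]]$. The universal formal deformation is finite and flat over the formal completion of $C_R$. It therefore algebraises to a finite locally free morphism
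$$\widetilde\varphi:Z\to C_R,$$
where $Z$ is a smooth projective curve over $R$.

The pair $(Z,\widetilde\varphi^*\mathcal A)$ satisfies hypothesis (B). Let $\Phi$ be its formal group, whose closed fibre is $\Phi_D$. Write $\Psi:=(\Phi_C)_R$ for the formal group of the pair $(C_R,\mathcal A_R)$.

There is a restriction homomorphism $\mathcal A_R\to\widetilde\varphi_*\widetilde\varphi^*\mathcal A$, and a trace homomorphism in the opposite direction [SGA 4, XVII, 6.3]. Both commute with base change, and their composite on $\mathcal A_R$ is multiplication by $d$. Where $\widetilde\varphi$ is étale, the trace is the sum over the sheets. We obtain homomorphisms
$$\operatorname{res}:\Psi\to\Phi,\qquad\operatorname{tr}:\Phi\to\Psi,\qquad\operatorname{tr}\circ\operatorname{res}=d.$$

**Lemma 2.2.** *The homomorphism $\operatorname{res}$ is a closed immersion, and $\operatorname{tr}$ is formally smooth.*

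*Proof.* It is enough to show that, on the Lie algebras of the closed fibres, the first map is injective and the second is surjective.

The first map is
$$H^1(C,\mathfrak a)\to H^1(C,\mathfrak a\otimes\varphi_*\mathcal O_D).$$
Its kernel is a quotient of $H^0(C,\mathfrak a\otimes\mathcal E)$, where $\mathcal E:=\varphi_*\mathcal O_D/\mathcal O_C$ is locally free.

Let $\psi:D'\to C$ be a Galois closure of $\varphi$. The $d$ maps $D'\to D$ over $C$ define a morphism $\psi^*\varphi_*\mathcal O_D\to\mathcal O_{D'}^{\,d}$. It is an isomorphism at the generic point, and it sends $\mathcal O_{D'}$ onto the diagonal. It thus induces an injection $\psi^*\mathcal E\hookrightarrow\mathcal O_{D'}^{\,d-1}$. Consequently
$$H^0(C,\mathfrak a\otimes\mathcal E)\subseteq H^0(D',\psi^*\mathfrak a)^{d-1}=0.$$

The second map is obtained by applying $H^1(C,-)$ to a morphism of vector bundles $\mathfrak a\otimes\varphi_*\mathcal O_D\to\mathfrak a$. This morphism is surjective where $\varphi$ is étale, so its cokernel has finite support. On a curve, such a morphism is surjective on $H^1$. ∎

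By Lemma 2.2, $H:=\ker(\operatorname{tr})$ is a formal group over $R$. The Riemann–Roch theorem gives
$$\dim\Phi_C=\deg\omega+g(g_C-1),\qquad\dim\Phi_D=d\deg\omega+g(g_D-1).$$
Therefore
$$\dim H=(d-1)\deg\omega+g(g_D-g_C).\tag{4}$$

**Lemma 2.3.** *For $\kappa=k$ and for $\kappa=K$, we have $u(H_\kappa)\ge u_d(\Phi_C)$.*

*Proof.* Since $\operatorname{tr}\circ\operatorname{res}=d$, the closed immersion $\operatorname{res}$ maps $\Psi_\kappa[d]$ into $H_\kappa[d]$. The group $\Psi_\kappa[d]$ is obtained from $\Phi_C[d]$ by extension of the ground field, which preserves the Hilbert–Samuel function and hence the dimension. So $u_d(H_\kappa)\ge u_d(\Phi_C)$. ∎

**Lemma 2.4.** *For every $P\in\mathcal A(D)$, we have $o(P)\in H(\mathfrak m)$.*

*Proof.* The trace defines a morphism between the sequences (1) for $Z$ and for $C_R$. Hence $\operatorname{tr}(o(P))=o(\operatorname{tr}P)$. The section $\operatorname{tr}P\in\mathcal A(C)$ extends to $C_R$ by base change, so its obstruction is zero. ∎

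### 2.4. End of the proof

*Proof of Theorem 1.5(ii).* By (4) and Lemma 2.3,
$$m(H_K)\le(d-1)\deg\omega+g(g_D-g_C)-u_d(\Phi_C).$$
By Lemma 2.4 we may apply Theorem 1.3 to $H$, with $r=1$ and $x_1=P$. Since $\dim R=b$, this gives the bound (3). ∎

*Proof of Theorem 1.5(i).* We work on the closed fibre, with $H_0:=H_k$. Consider the homomorphisms
$$\alpha:\Phi_C\times H_0\to\Phi_D,\qquad(a,y)\mapsto\operatorname{res}(a)+y,$$
$$\beta:\Phi_D\to\Phi_C\times H_0,\qquad z\mapsto\big(\operatorname{tr}z,\ dz-\operatorname{res}(\operatorname{tr}z)\big).$$
Both $\alpha\beta$ and $\beta\alpha$ are multiplication by $d$. So, for each $e\ge1$, multiplication by $de$ on either group factors through multiplication by $e$ on the other.

For a formal group $G$ over a field, $m(G)$ is the least dimension of the image of a multiplication map $[e]$. It follows that
$$m(\Phi_D)=m(\Phi_C)+m(H_0).$$
The dimensions satisfy the same relation, and so $u(\Phi_D)=u(\Phi_C)+u(H_0)$. We conclude by Lemma 2.3. ∎

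For the two remaining corollaries we use a standard identification. Let $\pi:Y\to C$ be a relatively minimal elliptic surface with a section and with $\deg\omega>0$, and let $\mathcal A$ be its Néron model. Its identity component is $\operatorname{Pic}^0_{Y/C}$. We have $R^1\pi_*\widehat{\mathbb G}_{m,N}=\widehat{\mathcal A}_N$, and the higher direct images vanish. The Leray spectral sequence then identifies $\Phi_C$ with the formal Brauer group of $Y$.

*Proof of Corollary 1.6.* Let $Y$ be the minimal elliptic surface of $E$ over the algebraic closure of the constant field. The $\mu$-invariant formula, proved for Jacobians and for semistable abelian varieties in [LLSTT], reads here
$$\mu(E/F)=\deg\omega+g_C-1-\sum_{\lambda<1}(1-\lambda).$$
The slopes $\lambda<1$ of the $L$-function of $E$ are those of $H^2_{\rm cris}(Y)$, because the remaining classes are algebraic. By (2), we obtain $\mu(E/F)=u(\Phi_C)$.

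The identity component of a semistable Néron model commutes with base change. Hence $\mu(E/L)=u(\Phi_D)$, where $D$ is the curve corresponding to $L$. If $u(\Phi_C)>0$ and $p\mid d$, then $u_d(\Phi_C)>0$. The result now follows from Theorem 1.5(i). ∎

*Proof of Corollary 1.7.* The smooth locus of $Y\to\mathbb P^1$ is the Néron model $\mathcal A$ of the generic fibre $E$. We have $\omega=\mathcal O(2)$ and $\Phi_C\simeq\widehat{\mathbb G}_a$.

Let $D$ be the normalisation of $M$, and let $P\in\mathcal A(D)$ be the tautological point. Then $u_d(\Phi_C)=1$, and (3) equals
$$(2\gamma-2+2d)-2(d-1)-\gamma+1=\gamma+1.$$
We thus have a prime $\mathfrak p$ with $\dim R/\mathfrak p\ge\gamma+1$, and a morphism $\nu:Z_{R/\mathfrak p}\to Y$ over $\mathbb P^1$ which extends $p^nP$.

The curve $E$ has no point of order $p$ over a separable closure of $k(t)$. Indeed, such a point would make $E$ a Frobenius twist over that field, and then $j(E)$ would be a $p$-th power in $k(t)$. Hence the $d$ conjugates of $P$ remain distinct after multiplication by $p^n$. It follows that $\nu$ is birational onto its image on the closed fibre, and therefore on every fibre.

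The images form a family of effective divisors on $Y$. This gives a morphism from $\operatorname{Spec}R/\mathfrak p$ to the linear system $\Lambda$ of $[p^n]M$. Each image determines the corresponding cover of $\mathbb P^1$, by normalisation.

The separable covers of $\mathbb P^1$ of given degree and genus form a Deligne–Mumford stack, and $R$ is the completed local ring of an étale chart at $\varphi$. So the fibre of $\operatorname{Spec}R/\mathfrak p\to\Lambda$ over $[p^n]M$ is supported at the closed point. The ring $R/\mathfrak p$ is therefore finite over the completed local ring of $\Lambda$ at that point.

The Zariski closure of the image in $\Lambda$ is then irreducible of dimension at least $\gamma+1$. Its general member is integral of geometric genus $\gamma$. ∎
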